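\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\CC{\mathbb{C}} \def\RR{\mathbb{R}} \def\NN{\mathbb{N}} \def\ZZ{\mathbb{Z}}
\def\CCI{\hat{\CC}}
\def\cA{\mathcal{A}} \def\cP{\mathcal{P}} \def\cR{\mathcal{R}}
\def\cS{\mathcal{S}} \def\cT{\mathcal{T}} \def\cZ{\mathcal{Z}}
\def\len{\operatorname{len}}
\begin{document}

\title{Fibered hyperbolic $3$-manifolds in the space of\\ $2$-generator polynomial semigroups\footnote{MSC: 37F10, 37F25, 30F40. Keywords: polynomial semigroups, random complex dynamics, mean stability, renormalization, Cannon--Thurston maps.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every closed oriented hyperbolic $3$-manifold which fibers over the circle arises from renormalization of $2$-generator polynomial semigroups. In all large degrees there is a complex submanifold of pairs of polynomials, of codimension independent of the degrees, whose renormalizations converge to generators of a finite index subgroup of the fiber group. These pairs exhibit a new obstruction to mean stability, the analogue of hyperbolicity in random complex dynamics. Each has a minimal set which contains no critical point, carries no positive Lyapunov exponent, and is attracted to attracting cycles by every single element of the semigroup. Nevertheless this set meets the Julia set of the semigroup. Multipliers of its cycles converge to multipliers of closed geodesics in the $3$-manifold.
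\end{abstract}

\section{Introduction}

This paper concerns the ways in which a finitely generated polynomial semigroup, and the random dynamical system it defines, can fail to be stable. We describe a mechanism of instability which comes from {\bf doubly degenerate Kleinian groups} and which no individual element of the semigroup detects.

Random iteration of rational maps was introduced by Forn\ae ss and Sibony \cite{FS}. Hinkkanen and Martin \cite{HM} developed the dynamics of rational semigroups, motivated by questions on discrete groups. Sumi joined the two subjects \cite{S1,S2}. He introduced mean stability as a counterpart of hyperbolicity, and proved that it is open and dense among compact sets of polynomials. For a Markov version, see \cite{SW}. The perturbations in that proof increase the number of generators. In \cite{S3} Sumi began the study of the parameter space with exactly two generators, and raised the question of how large its mean stable part is.

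Let $\cP_d$ be the space of polynomials of degree $d\geq2$. For $h=(h_1,h_2)\in\cP_{d_1}\times\cP_{d_2}$, let $G=\langle h_1,h_2\rangle$ be the semigroup generated under composition. The Fatou set $F(G)$ is the largest open subset of $\CCI$ on which $G$ is equicontinuous, and the Julia set $J(G)$ is its complement. A {\bf minimal set} is a non-empty compact set $L$ with $h_1(L)\cup h_2(L)\subset L$ which has no proper subset of the same kind.

\begin{df}[\cite{S2,S3}]
The pair $h$ is {\bf mean stable} if there are an open set $U$ with $\overline U\subset F(G)$ and an $n\in\NN$ with two properties. Every composition of $n$ generators maps $\overline U$ into $U$, and the $G$-orbit of every point of $\CCI$ meets $U$.
\end{df}

For a mean stable pair, every minimal set lies in $F(G)$. Indeed, it meets $U$, and $\overline U$ together with its images under compositions of fewer than $n$ generators is a compact invariant subset of $F(G)$.

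A minimal set obviously obstructs mean stability if it meets the Julia set, a parabolic basin or a Siegel disk of some $g\in G$, or if it contains an exponentially expanding orbit. One might hope to prove density by showing that these are the only obstructions and removing them one at a time. For $SL(2,\RR)$, Avila, Bochi and Yoccoz \cite{ABY} proved a theorem of this type: on the boundary of a component of uniformly hyperbolic tuples there is always a non-hyperbolic product or a heteroclinic connection. We show that for polynomials the list is incomplete.

\begin{df}
Let $f=(f_a)_{a\in\cA}$ be a finite family of maps. For a word $w=a_1\cdots a_n$ in $\cA$, put $|w|=n$ and $f_w=f_{a_n}\circ\cdots\circ f_{a_1}$. A {\bf substitution} $\sigma$ assigns a non-empty word to each letter, and acts on words by concatenation. Given $\sigma$ and $T(z)=\alpha z$, the {\bf renormalization} of $f$ is
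\[
(\cR f)_a=T^{-1}\circ f_{\sigma(a)}\circ T .
\]
Suppose $\cA$ has $m\geq 2$ letters. We assign to them, in order, the binary {\bf code words}
\[
1,\quad 21,\quad 221,\quad\dots,\quad 2^{m-2}1,\quad 2^{m-1},
\]
and write $c(a)$ for the code word of $a$. Every infinite word in $\{1,2\}$ is uniquely a concatenation of code words. A pair $h$ thus determines the family $(h_{c(a)})_{a\in\cA}$ in $G$.
\end{df}

Our first result realizes the $3$-manifolds. We regard $\pi_1(M)$ as a group of M\"obius maps, defined up to conjugacy.

\begin{thm}\label{t:real}
Let $M$ be a closed oriented hyperbolic $3$-manifold which fibers over the circle. There exist M\"obius maps $(A_a)_{a\in\cA}$ generating a finite index subgroup of the fiber group, an element $T(z)=\alpha z$ of $\pi_1(M)$ with $0<|\alpha|<1$, a substitution $\sigma$ on the finite set $\cA$, and a bounded open set $W\ni0$, for which the following holds.

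For all $\kappa,\eta\in(0,1)$ there are integers $k$ and $d_0$ such that, whenever $d_1,d_2\geq d_0$, the space $\cP_{d_1}\times\cP_{d_2}$ contains a non-empty locally closed complex submanifold $Z$ of codimension $k$ on which
\begin{equation}\label{e:main}
\sup_{z\in\overline W}\bigl|\alpha^{-n}h_{c(\sigma^n(a))}(\alpha^nz)-A_a(z)\bigr|\leq\eta\kappa^n
\qquad(a\in\cA,\ n\geq0).
\end{equation}
\end{thm}

Condition \eqref{e:main} involves only one sparse sequence of words. The main result is that it controls the whole semigroup.

\begin{thm}\label{t:dyn}
The data in Theorem~\ref{t:real} and the numbers $\kappa,\eta$ can be chosen so that, for every pair $h$ satisfying \eqref{e:main}, the semigroup $G=\langle h_1,h_2\rangle$ has a minimal set $L\subset\CC$ with the following properties.
\begin{enumerate}
\item\label{s:ms} $L$ meets both $F(G)$ and $J(G)$. In particular, $h$ is not mean stable.
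\item\label{s:each} $L$ contains no critical point of $h_1$ or $h_2$. For each $g\in G$ and $x\in L$, the orbit $(g^n(x))_n$ converges to an attracting cycle of $g$.
\item\label{s:mult} Let $w$ be a non-empty word in $\cA$. For large $n$, the polynomial $h_{c(\sigma^n(w))}$ has an attracting fixed point in $L$. Its multiplier tends to the multiplier of the loxodromic map $A_w\in\pi_1(M)$ at its attracting fixed point.
\item\label{s:zero} There are $C,\beta>0$ such that $|h_v'(x)|\leq C|v|^\beta$ for all $x\in L$ and all non-empty binary words $v$. The skew product $(\omega,x)\mapsto((\omega_{n+1})_n,h_{\omega_1}(x))$ on $\{1,2\}^\NN\times L$ has a non-periodic ergodic measure with Lyapunov exponent zero.
\item\label{s:rand} Choose $h_1,h_2$ independently at each step with probabilities $p,1-p$, where $0<p<1$. Almost surely, every point of $L$ has negative upper Lyapunov exponent.
\end{enumerate}
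\end{thm}

\begin{rem}
The manifolds $Z$ are holomorphic families of arbitrarily large dimension with no mean stable member, although every cycle in $L$ is attracting throughout the family. The maps $A_a$ and $T$ generate a finite index subgroup of $\pi_1(M)$, so the renormalization limit determines $M$ up to commensurability.
\end{rem}

\begin{rem}
We do not decide whether mean stability is dense in $\cP_{d_1}\times\cP_{d_2}$. Our families have finite codimension and are not shown to contain open sets. The theorems show that a proof of density must deal with non-periodic neutral sets of the kind above. We also do not claim that our pairs are postcritically bounded, or that they are limits of mean stable pairs.
\end{rem}

\begin{rem}
The view of a fiber group as a renormalization fixed point is developed in McMullen's book \cite{Mc}, as a parallel to the renormalization of quadratic polynomials. Here the fiber group is itself a limit of polynomial renormalizations. Real M\"obius limits are known for circle maps with breaks \cite{KY}; for analytic renormalization of interval exchanges, see \cite{GGY}. Forward and backward limit sets of real M\"obius semigroups are studied in \cite{JS}.

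Our letters are return words, in the spirit of \cite{Du}, for the unstable foliation of the monodromy. The Cannon--Thurston map \cite{CT} then supplies a forward invariant open set $D$, and shows that a word which does not follow the foliation moves orbits away from $\partial D$. A word which does follow it can be rewritten at the next renormalization level. An induction over these two alternatives gives one estimate for all words (Proposition~\ref{p:key}). The ascending and descending points used below are closely related to the zippers of \cite{CL}. The stable manifold is constructed by Irwin's method \cite{Ir}.
\end{rem}

Both theorems are proved in Section~\ref{Proofs}.

\section{Proofs of the main results}\label{Proofs}

We first fix notation and recall the facts we need. Let $S$ be a connected fiber of $M$, let $\tilde S$ be its universal cover, and let $\Pi=\pi_1(S)$. Since $M$ is hyperbolic, the monodromy is pseudo-Anosov. Thus $S$ carries a singular Euclidean metric with a horizontal and a vertical foliation. The space $\tilde S$ is CAT$(0)$ and Gromov hyperbolic, and $\partial\tilde S$ is a circle.

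Lift a non-singular periodic point of the monodromy to $o\in\tilde S$. Some lift $t$ of a power of the monodromy fixes $o$ and the four directions of the foliations at $o$. It multiplies horizontal lengths by some $\lambda>1$ and vertical lengths by $\lambda^{-1}$. The group $\Gamma=\langle\Pi,t\rangle$ has finite index in $\pi_1(M)$. It acts on $\tilde S\cup\partial\tilde S$, and it acts on $\mathbb H^3\cup\CCI$ as a torsion-free cocompact Kleinian group. We write $T$ for the M\"obius map given by $t$. For $g_n\in\Gamma$ and $z\in\CCI$, the notation $g_n\to z$ means that $g_nx\to z$ for $x\in\mathbb H^3$. The {\bf height} is the homomorphism $\Gamma\to\ZZ$ with kernel $\Pi$ which sends $t$ to $1$.

Leaves are taken in $\tilde S$, and a singular leaf includes all its prongs. A {\bf horizontal line} is a bi-infinite geodesic in a horizontal leaf. For (F1)--(F3) see \cite{FLP,CB,Ot}, for (F4) see \cite{CT,Mj}, and for quasi-geodesics see \cite{BH}.
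\begin{itemize}
\item[(F1)] Each leaf is convex and has at most one singular point. The two leaves through $o$ are non-singular. Distinct leaves, of the same foliation or not, have no common end in $\partial\tilde S$. No non-trivial element of $\Pi$ preserves a leaf.
\item[(F2)] The vertical leaves are the points of an $\RR$-tree $\cT$. The projection $\pi:\tilde S\to\cT$ is $1$-Lipschitz, and is isometric on horizontal lines. The group $\Pi$ acts freely and isometrically on $\cT$, and $t$ multiplies distances by $\lambda$.
\item[(F3)] On each component of the orientation double cover of the horizontal foliation of $S$, every sufficiently long non-singular horizontal segment crosses a given transversal.
\item[(F4)] (Cannon--Thurston) There is a continuous $\Gamma$-equivariant surjection $\iota:\partial\tilde S\to\CCI$ such that $g_n\in\Pi$ and $g_no\to\theta$ imply $g_n\to\iota(\theta)$. Two distinct points have the same image exactly when they are ends of one leaf, horizontal or vertical.
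\item[(F5)] (Convergence property of Kleinian groups) Every sequence of distinct elements of $\Gamma$ has a subsequence with $g_n\to z^+$ and $g_n^{-1}\to z^-$ for some $z^\pm\in\CCI$. The maps $g_n^{\pm1}$ then converge to the constant $z^\pm$ locally uniformly on $\CCI\setminus\{z^\mp\}$.
\end{itemize}

\subsection{Proof of Theorem~\ref{t:real}}

We begin with the alphabet. Let $\ell$ be the vertical leaf through $o$, and put $x_0=\pi(o)$. Orient the horizontal leaf through $o$. This gives $\ell$ a negative and a positive side. Let $I\subset\cT$ be the projection of the oriented horizontal segment of length $2$ centered at $o$. Note that $tI\supset I$.

\begin{df}
An {\bf occurrence} in an oriented arc or line $E\subset\cT$ is an element $g\in\Pi$ such that $gI\subset E$ with matching orientation. Occurrences are ordered by their centers $gx_0$, which are distinct by (F2). An occurrence $g$ is {\bf marked} if $g\,tI\subset E$. Let $\cA$ be the set of elements $g^{-1}g'$, where $g$ and $g'$ are consecutive occurrences in the projection of some oriented horizontal line.
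\end{df}

\begin{lem}\label{l:fin}
The set $\cA$ is finite and non-empty. There is $\rho>0$ with the following property. If two occurrences in the projection of a horizontal line have centers at least $2\rho$ apart, then the arc between these centers contains a marked occurrence.
\end{lem}
\begin{proof}
Call an oriented non-singular horizontal segment admissible if it lies in the same component of the orientation cover as the positive direction at $o$. Nearby parallel segments have the same projection. Hence (F3) gives $\rho$ such that the projection of every admissible segment of length $\rho$ contains a marked occurrence.

Let $g$ be an occurrence in $\pi(\gamma)$, where $\gamma$ is a horizontal line. Then $\gamma$ crosses $g\ell$ in an admissible direction. The crossing point is within distance $1$ of $g\ell'$, where $\ell'$ is the vertical leaf at the end of $I$. Since $\ell$ and $\ell'$ have no common end, this point is at uniformly bounded distance from $go$. In particular, occurrences are locally finite along $\gamma$.

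The part of $\gamma$ between two such crossing points consists of at most two admissible segments. This proves the second assertion. It also shows that consecutive centers are less than $2\rho$ apart, so the elements of $\cA$ move $o$ a bounded distance and $\cA$ is finite. The leaf through $o$ shows that $\cA\neq\emptyset$.
\end{proof}

For a word $w=a_1\cdots a_n$ in $\cA$, let $g_j=a_1\cdots a_j\in\Pi$ for $0\leq j\leq n$, and let $g_w=g_n$. We call $j$ a position of $w$. The arc spanned by $g_{j-1}I$ and $g_jI$ overlaps the next such arc in $g_jI$, with matching orientation. As $\cT$ is a tree, the union of these arcs is an oriented arc $I(w)$. Its occurrences are exactly $g_0,\dots,g_n$, since any other would lie between some $g_{j-1}$ and $g_j$. We may therefore speak of marked positions of $w$. The number $\len w=d(x_0,g_wx_0)$ is additive under concatenation and comparable to $|w|$.

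A word is {\bf legal} if $I(w)$ lies in the projection of a horizontal line. Factors (blocks of consecutive letters) of a legal word are legal. Choose integers $s,R\geq1$ such that every word of $s$ letters has $\len\geq2\rho$, and every word of $R$ letters has $\len\geq\lambda$. Put $r=s+2R$. Whether a position is marked depends only on the letters within distance $R$ of it.

\begin{lem}\label{l:sub}
There is a substitution $\sigma$ with $g_{\sigma(a)}=tat^{-1}$ and $\len\sigma(a)=\lambda\len a$ which has the following property. Suppose $|v|\geq r$ and every factor of $v$ of length $r$ is legal. Then each block of $s$ letters of $v$ has a marked position in its interior, and the factor between two consecutive marked positions is $\sigma(a)$ for some $a\in\cA$.
\end{lem}
\begin{proof}
The arc $tI(a)$ lies in the projection of a horizontal line, and the identity and $tat^{-1}$ are occurrences in it. Let $\sigma(a)$ be the word of successive increments of the occurrences from the first to the second.

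The assertion about blocks follows from Lemma~\ref{l:fin}. Let $j<j'$ be consecutive marked positions, so $j'-j\leq s$. Extend the factor between them by $R$ letters on each side, or to the ends of $v$. The result is legal, and $j,j'$ are consecutive marked positions in it. Applying $t^{-1}$, we see that $t^{-1}g_jt$ and $t^{-1}g_{j'}t$ are consecutive occurrences along a horizontal line. So $g_j^{-1}g_{j'}=tat^{-1}$ for some $a\in\cA$. The factor from $j$ to $j'$ and the word $\sigma(a)$ both list the occurrences in the arc spanned by $I$ and $tat^{-1}I$. Hence they are equal.
\end{proof}

Let $A_a$ be the M\"obius map given by $a^{-1}$. Then
\begin{equation}\label{e:fix}
A_w=g_w^{-1},\qquad A_{\sigma(w)}=TA_wT^{-1},\qquad\text{so that}\quad\cR A=A .
\end{equation}
The group $H=\langle\cA\rangle$ has finite index in $\Pi$. Indeed, a finitely generated subgroup of infinite index in $\Pi$ is convex cocompact \cite{SS}. If $H$ were such a subgroup, then $t^nat^{-n}=g_{\sigma^n(a)}$ would have word length $O(n)$ in $H$. But this element moves $x_0$ by $\lambda^n\len a$. In particular, $m=\sharp\cA\geq2$.

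\begin{df}
A point of $\CCI$ is {\bf ascending} (resp.\ {\bf descending}) if it is the limit of a sequence $(\gamma_n)$ in $\Gamma$ whose increments $\gamma_n^{-1}\gamma_{n+1}$ belong to a finite set of elements of height $1$ (resp.\ $-1$).
\end{df}

The height is Lipschitz in the word metric, so such sequences are quasi-geodesic rays, with constants depending only on the finite set. Two rays with the same limit are at finite Hausdorff distance. Hence no point is both ascending and descending.

\begin{lem}\label{l:asc}
If $\theta$ is an end of a horizontal leaf, then $\iota(\theta)$ is ascending.
\end{lem}
\begin{proof}
For $y\in\tilde S$ and $j\geq0$, choose $\gamma_j(y)\in\Gamma$ of height $j$ with $d(\gamma_j(y)^{-1}y,o)\leq\operatorname{diam}S$. The increments of this sequence have height $1$ and move $o$ a bounded distance, so they lie in a fixed finite set.

Take a horizontal ray from a point $y$ to $\theta$, and let $y_n$ be its point at distance $\lambda^n$ from $y$. Then $\gamma_n(y)^{-1}\gamma_n(y_n)$ also lies in a fixed finite set. Consider the uniform quasi-geodesics $\gamma_0(y_n),\dots,\gamma_n(y_n)$. Their initial points tend to $\iota(\theta)$ by (F4), and their final points tend to the ascending point $z=\lim\gamma_n(y)$. If $z\neq\iota(\theta)$, they all meet a fixed finite subset of $\Gamma$. They do so at a bounded index, because the index equals the height. Then $\gamma_0(y_n)$ stays in a finite set, which is false.
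\end{proof}

The ends of the two leaves through $o$ give two distinct fixed points of $T$. The repelling fixed point is descending, so it is the image of the ends of $\ell$. We choose the coordinate on $\CCI$ so that this point is $\infty$ and $T(z)=\alpha z$ with $|\alpha|<1$. Let $C^-$ and $C^+$ be the closed arcs of $\partial\tilde S$ on the two sides of $\ell$, and put
\[
K^\pm=\iota(C^\pm),\qquad D=\CCI\setminus K^+\subset K^- .
\]

\begin{lem}\label{l:K}
The following hold.
\begin{itemize}
\item[{\em (1)}] $TK^\pm=K^\pm$, $A_aK^-\subset K^-\setminus\{\infty\}$, $A_a^{-1}K^+\subset K^+$, $A_aD\subset D$, and $A_a(\infty)\in D$.
\item[{\em (2)}] The diameters of $g_wC^+$, $g_w^{-1}C^-$ and $A_wK^-$ tend to $0$ uniformly as $|w|\to\infty$. On each compact subset of $D$, the derivatives $A_w'$ are uniformly bounded and tend to $0$ as $|w|\to\infty$.
\item[{\em (3)}] Every point of $K^-\cap K^+$ other than $\infty$ is ascending.
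\item[{\em (4)}] The pole of $A_a$ is joined to $\infty$ by a path which meets $K^-$ only at $\infty$.
\end{itemize}
\end{lem}
\begin{proof}
The positive side of $a\ell$ lies in the positive side of $\ell$. By (F1), $aC^+\subset\operatorname{int}C^+$ and $a^{-1}C^-\subset\operatorname{int}C^-$. By (F4), $\iota^{-1}(\infty)$ consists of the two ends of $\ell$. These facts give (1).

The arcs $g_wC^+$ and $g_w^{-1}C^-$ bound convex half-planes at distance at least $\len w$ from $o$, so they shrink uniformly. Uniform continuity of $\iota$ and Cauchy's estimate on $D$ give the rest of (2).

A point as in (3) has preimages in the interiors of both $C^-$ and $C^+$. They are ends of a leaf which crosses $\ell$. This leaf is horizontal, and Lemma~\ref{l:asc} applies.

For (4), let $y$ run over a horizontal segment from $\ell$ to $a\ell$. Let $b(y)$ be the common image of the ends of the vertical leaf through $y$. A limit of vertical rays is a vertical ray, so $b$ is continuous. It runs from $\infty$ to $A_a^{-1}(\infty)$. For $y\notin\ell$ the whole fiber $\iota^{-1}(b(y))$ lies in $\operatorname{int}C^+$, so $b(y)\notin K^-$.
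\end{proof}

Call a word $w$ {\bf absorbing} if $A_wK^-\subset D$. By Lemma~\ref{l:K}(1), a word with an absorbing factor is absorbing.

\begin{lem}\label{l:abs}
There is $N\geq1$ such that $uvu'$ is absorbing whenever $v$ is an illegal word of length $r$ and $|u|=|u'|=N$.
\end{lem}
\begin{proof}
Otherwise a diagonal argument gives a bi-infinite word with an illegal factor and no absorbing factor. Let $(g_j)_{j\in\ZZ}$ be its partial products, with $g_0$ the identity. Then $g_{-n}K^-\cap g_nK^+\neq\emptyset$ for all $n\geq1$. The nested arcs $g_{\pm n}C^\pm$ shrink to points $\theta^\pm$, and $\iota(\theta^-)=\iota(\theta^+)$.

These two points lie strictly on opposite sides of every $g_j\ell$. By (F4) they are joined by a line in a leaf. That line crosses every $g_j\ell$, so it is horizontal and its projection contains every $g_jx_0$. Hence every factor is legal, a contradiction.
\end{proof}

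From now on, $q=r+2N$.

\begin{lem}\label{l:trap}
There are non-empty bounded open sets $Y$ and $W$ with $\overline Y\subset D$, and a compact set $Q\subset W$ containing $0$, $\overline Y$ and every $A_aK^-$, such that the following hold.
\begin{itemize}
\item[{\em (1)}] $Y$ contains $T^{-1}A_u\overline Y$ whenever $1\leq|u|\leq2q$. It contains $A_uK^-$ and $T^{-1}A_uK^-$ whenever $u$ is absorbing and $|u|\leq2q$. We denote the union of these compact sets by $Y_0$.
\item[{\em (2)}] $A_uT\,\overline W\subset W$ for every prefix $u$, possibly empty, of every $\sigma(a)$.
\item[{\em (3)}] The poles of the $A_a$ lie in the unbounded component of $\CC\setminus\overline W$.
\end{itemize}
\end{lem}
\begin{proof}
We use the following observation twice. Let a finite set $\cS$ of M\"obius maps send a compact set $X\subset\CC$ into itself. Suppose that for some $n$, all compositions of $n$ maps have derivative of modulus less than $1/2$ on $X$. Then $X$ has arbitrarily small open neighborhoods $V$ with $g\overline V\subset V$ for all $g\in\cS$. To see this, take small numbers $\delta_0<\dots<\delta_{n-1}<2\delta_0$. Let $V$ be the union, over $0\leq j<n$, of the images of the $\delta_j$-neighborhood of $X$ under all compositions of $j$ maps.

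We also note that if longer and longer products from a finite set of elements of height $-1$ converge to a point of $\CCI$, then this point is descending. This follows by a diagonal argument, since the products trace uniform quasi-geodesics.

First let $\cS=\{T^{-1}A_u:1\leq|u|\leq2q\}$. These maps preserve $D$ and send $K^-$ into a compact subset of $K^-\setminus\{\infty\}$. Their inverses preserve $K^+$. Apply (F5) to a sequence of longer and longer compositions. We get $z^-\in K^+$ and $z^+\in K^-\setminus\{\infty\}$. Since $z^+$ is descending, Lemma~\ref{l:K}(3) gives $z^+\in D$. So a subsequence converges on compact subsets of $D$ to a constant in $D$.

It follows that the $\cS$-orbit of a compact subset of $D$ has compact closure in $D$, and that long compositions have small derivatives on this closure. Apply this to the union of one point of $D$ and the sets $A_uK^-$, $T^{-1}A_uK^-$ listed in (1). The observation then gives $Y$.

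Let $Q$ be the intersection of $K^-$ with a closed disk centered at $0$ which contains $\overline Y$ and all $A_aK^-$. Then $T$ and all $A_a$ map $Q$ into itself, and so $0\in Q$. Now let $\cS$ consist of the maps $A_uT$ in (2). For a sequence of longer and longer compositions, (F5) gives $z^+\in Q$ and a descending point $z^-\in K^+$. By Lemma~\ref{l:K}(3), $z^-\notin Q$. So long compositions have small derivatives on $Q$, and the observation gives $W$. We take $W$ so small that $\overline W$ misses the paths in Lemma~\ref{l:K}(4). This gives (3).
\end{proof}

Let $E$ be the Banach space of families $(f_a)_{a\in\cA}$ of uniform limits of polynomials on $\overline W$, with the supremum norm. Runge's theorem and Lemma~\ref{l:trap}(3) show that $A\in E$.

\begin{lem}\label{l:stable}
Let $\kappa,\eta\in(0,1)$. There are a neighborhood of $A$ in $E$ and a holomorphic submersion $\Xi$ from it to some $\CC^k$, with $\Xi(A)=0$, such that $\Xi(f)=0$ implies $\|\cR^nf-A\|\leq\eta\kappa^n$ for all $n\geq0$.
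\end{lem}
\begin{proof}
By Lemma~\ref{l:trap}(2), $\cR$ is a holomorphic map from a neighborhood of $A$ to $E$, and $\cR f$ depends only on the restriction of $f$ to a compact subset of $W$. By Montel's theorem, $D\cR(A)$ is compact. After decreasing $\kappa$, we may assume that it has no eigenvalue of modulus $\kappa$. Write $E=E^s\oplus E^u$ according to the spectrum inside and outside this circle, with projections $\pi^s$ and $\pi^u$. Then $k=\dim E^u$ is finite.

Let $\Sigma$ be the Banach space of sequences $(x_n)_{n\geq0}$ in $E$ with norm $\sup\kappa^{-n}\|x_n\|$. The map
\[
(x_n)\longmapsto\bigl(\pi^sx_0,\ (A+x_{n+1}-\cR(A+x_n))_{n\geq0}\bigr)\in E^s\times\Sigma
\]
is holomorphic near $0$. Its derivative at $0$ is invertible: one solves for the $E^s$-components forward in $n$, and for the $E^u$-components backward, by geometric series. So each small $\xi\in E^s$ determines an orbit $A+x_n$ of $\cR$ with $\pi^sx_0=\xi$ and $\|x_n\|\leq\mathrm{const}\,\|\xi\|\kappa^n$. The map $\psi(\xi)=\pi^ux_0$ is holomorphic and $\psi(0)=0$. Put $\Xi(f)=\pi^u(f-A)-\psi(\pi^s(f-A))$, on a sufficiently small neighborhood of $A$.
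\end{proof}

\noindent{\bf Proof of Theorem~\ref{t:real}.}
Let $a_1,\dots,a_m$ be the letters. Take a compact neighborhood $W'$ of $\overline W$ which still satisfies Lemma~\ref{l:trap}(3). Choose $b_1=0,b_2,\dots,b_{m-1}$ so that the sets $W'+b_j$ lie in disjoint closed disks. For $z\in W'$ define
\[
H_1(z+b_j)=A_{a_j}(z),\qquad
H_2(z+b_j)=\begin{cases}z+b_{j+1}&(j<m-1),\\ A_{a_m}(z)&(j=m-1).\end{cases}
\]
Let $E'$ be the Banach space of pairs of uniform limits of polynomials on $\bigcup_j(W'+b_j)$. By Runge's theorem, $(H_1,H_2)\in E'$.

The map $\Phi(h)=(h_{c(a)}|_{\overline W})_{a\in\cA}$ is holomorphic near $(H_1,H_2)$ and sends this pair to $A$. The last step of each code word uses a piece of $H_1$ or $H_2$ which no other code word uses. Adding a polynomial on that piece alone shows that the derivative of $\Phi$ at $(H_1,H_2)$ has dense range. Hence there is a $k$-dimensional space $V$ of pairs of polynomials on which the derivative of $\Xi\circ\Phi$ is invertible, throughout some neighborhood $\mathcal U$ of $(H_1,H_2)$.

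By the implicit function theorem, there is a smaller neighborhood $\mathcal U'$ such that each $P\in\mathcal U'$ admits $v\in V$ with $P+v\in\mathcal U$ and $\Xi(\Phi(P+v))=0$. Fix a pair of polynomials in $\mathcal U'$. Let $d_0\geq2$ exceed its degrees and all degrees occurring in $V$. For $d_1,d_2\geq d_0$, add small non-zero multiples of $z^{d_1}$ and $z^{d_2}$ to this pair, and then correct by $v$. This shows that
\[
Z=\{h\in(\cP_{d_1}\times\cP_{d_2})\cap\mathcal U:\ \Xi(\Phi(h))=0\}
\]
is non-empty. It is a submanifold of codimension $k$, and Lemma~\ref{l:stable} gives \eqref{e:main}. \qed

\subsection{Proof of Theorem~\ref{t:dyn}}

We keep the data of the previous subsection. Let $\cZ(\kappa,\eta)$ be the set of families $f=(f_a)_{a\in\cA}$ of polynomials with $\|\cR^nf-A\|\leq\eta\kappa^n$ for all $n\geq0$. If $f\in\cZ(\kappa,\eta)$, then $\cR f\in\cZ(\kappa,\kappa\eta)$.

We first cut an arbitrary word $w$ into pieces. A position $j\geq1$ is a {\bf checkpoint} if $j\leq q$, or if the $q$ letters before it form an absorbing word. The checkpoints divide $w$ into {\bf segments}. A segment is {\bf long} if it has more than $q$ letters.

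Consider a long segment from position $j$ to position $j'$. Then $j$ is a checkpoint, and no position strictly between $j$ and $j'$ is one. By Lemma~\ref{l:abs}, all factors of length $r$ between $j$ and $j'-N-1$ are legal. We apply Lemma~\ref{l:sub} to this part, and cut it at its first and last marked positions. The segment then takes the form
\begin{equation}\label{e:long}
u\,\sigma(w')\,u',\qquad|u|,|u'|\leq q,\quad|w'|<|w| .
\end{equation}

\begin{prop}\label{p:key}
There are $C_0>1$ and $\eta_0>0$ such that the following holds for $\kappa=1/C_0$, all $\eta\leq\eta_0$ and all $f\in\cZ(\kappa,\eta)$. For every word $w$ and every $y\in\overline Y$,
\begin{equation}\label{e:key}
|f_w(y)-A_w(y)|\leq C_0\eta .
\end{equation}
Moreover, in each long segment \eqref{e:long} of $w$, the $f$-orbit of $y$ lies in $TY$ at the start of $\sigma(w')$.
\end{prop}
\begin{proof}
Let $z_j$ be the image of $y$ under the M\"obius maps of the first $j$ letters of $w$. Then $z_j\in Q$. Lemma~\ref{l:trap}(1) shows that
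\begin{equation}\label{e:check}
z_j\in TY_0\quad\text{if $j$ is a checkpoint, or is at most $q$ positions after one.}
\end{equation}
Indeed, either $1\leq j\leq2q$, or $j$ is preceded by an absorbing word of length at most $2q$.

We now fix the constants. Choose $\delta_1>0$ so that the $\delta_1$-neighborhoods of $Q$ and $TY_0$ lie in $W$ and $TY$, respectively. By Lemma~\ref{l:K}(2), there is $C_1\geq2$ which bounds every $|A_a'|$ on $\overline W$ and every $|A_v'|$ on $T\overline Y$. There is also $n_1\geq1$ such that $|A_v'|\leq1/2$ on $T\overline Y$ when $|v|\geq n_1$. Put
\[
C_2=(2q+1)C_1^{2q+1},\quad C_0=2n_1C_1C_2,\quad\delta=\frac{\delta_1}{2C_2},\quad\eta_0=\frac{\delta}{2(C_0+C_2)} .
\]
We argue by induction on $|w|$, for all $\eta\leq\eta_0$ and all $f$ at once. The empty word is trivial.

\medskip\noindent{\bf Claim.} If a segment $v$ of $w$ starts at position $j$, then $|f_v-A_v|\leq C_2\eta$ on the disk $B(z_j,\delta)$.

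Split $v$ into at most $2q+1$ steps. Each step is a single letter or, if $v$ is long, the block $\sigma(w')$. Consider a step which starts at position $i$. On $B(z_i,\delta_1)$ its M\"obius map is $C_1$-Lipschitz and differs from the corresponding polynomial by at most $\eta$. This is clear for a letter. For the block, the disk lies in $TY$ by \eqref{e:check}. The induction hypothesis for $\cR f$ and $w'$, together with \eqref{e:fix}, then gives
\[
|f_{\sigma(w')}(z)-A_{\sigma(w')}(z)|=|\alpha|\,\bigl|(\cR f)_{w'}(z/\alpha)-A_{w'}(z/\alpha)\bigr|\leq C_0\kappa\eta=\eta .
\]
Since $C_2(\delta+\eta)<\delta_1$, both orbits of a point of $B(z_j,\delta)$ stay in these disks. Adding the errors of the steps proves the claim. It also shows that the $f$-orbit lies in $TY$ at the start of the block.

\medskip
Let $v_1,\dots,v_\mu$ be the segments of $w$. Let $\zeta_i$ and $\tilde\zeta_i$ be the images of $y$ under $A_{v_1\cdots v_i}$ and $f_{v_1\cdots v_i}$. Put $A_{i,l}=A_{v_{i+1}\cdots v_l}$. Every segment except the first starts at a checkpoint, and $n_1$ segments contain at least $n_1$ letters. Grouping the segments in runs of $n_1$, we obtain
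\[
|A_{i,l}'|\leq C_12^{-\lfloor(l-i)/n_1\rfloor}\quad\text{on }B(\zeta_i,\delta)\qquad(1\leq i\leq l\leq\mu).
\]
Suppose that $|\tilde\zeta_i-\zeta_i|\leq C_0\eta$ for all $i<l$. By the claim, $|\tilde\zeta_i-A_{v_i}(\tilde\zeta_{i-1})|\leq C_2\eta$ for $1\leq i\leq l$. For $i<l$, both of these points lie in $B(\zeta_i,\delta)$. Therefore
\[
|\tilde\zeta_l-\zeta_l|\leq\sum_{i=1}^l\bigl|A_{i,l}(\tilde\zeta_i)-A_{i,l}(A_{v_i}(\tilde\zeta_{i-1}))\bigr|\leq2n_1C_1C_2\eta=C_0\eta .
\]
So this bound holds for every $l\leq\mu$. The case $l=\mu$ is \eqref{e:key}. The last assertion follows from the proof of the claim.
\end{proof}

Fix $\kappa=1/C_0$. For $f\in\cZ(\kappa,\eta)$, let $X(f)$ be the closure of the union of the sets $f_w(\overline Y)$ over all words $w$, including the empty one. This set is compact and is mapped into itself by each $f_a$. By \eqref{e:key} and Cauchy's estimate, the following hold once $\eta$ is small, uniformly in $f$.
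\begin{itemize}
\item[(a)] $X(f)$ lies in a fixed compact subset of $W$, on which every $|f_a'|$ is bounded above and bounded away from $0$.
\item[(b)] There is a fixed compact set $Y_1\subset Y$ such that $f_u(X(f))\subset Y_1$ for every absorbing word $u$ of length $q$. The derivatives of all $f_w$ are uniformly bounded on each compact subset of $Y$.
\item[(c)] $f_a(\overline Y)\subset TY$ for every $a\in\cA$.
\end{itemize}

\begin{lem}\label{l:down}
Let $v$ be a word with $|v|\geq6q$ and with no absorbing factor of length $q$. Consider its marked positions at distance at least $2q$ from both ends. The first and the last of them are within $3q$ of the ends, and the factor between any two has the form $\sigma(w')$. If $u$ is the prefix of $v$ ending at one of them, then
\[
f_u(X(f))\subset T\,X(\cR f).
\]
\end{lem}
\begin{proof}
Let $w$ be any word and let $y\in\overline Y$. The word $wv$ has no checkpoint after position $|w|+q$. So its last segment is long and starts no later than that position. Being marked depends only on the letters within distance $R$. Hence the positions in the statement are among the cuts of the block $\sigma(\cdot)$ of this segment, and the assertions about $v$ follow from Lemma~\ref{l:sub}.

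By Proposition~\ref{p:key}, the orbit of $y$ starts the block at a point $Ty'$ with $y'\in Y$. Thus $f_u(f_w(y))=T(\cR f)_{w''}(y')$ for some word $w''$. Taking the closure over $w$ and $y$ proves the inclusion.
\end{proof}

\begin{lem}\label{l:per}
For every non-empty word $w$ and every $x\in X(f)$, the orbit of $x$ under $f_w$ converges to an attracting cycle. Moreover, an absorbing word of length $q$ exists.
\end{lem}
\begin{proof}
The first assertion is unchanged if we move $x$ forward along the periodic sequence $www\cdots$ and replace $w$ by the corresponding cyclic permutation.

Suppose that this sequence has an absorbing factor of length $q$. By (b), we may assume that $x\in Y$ and that an iterate of $f_w$ maps $Y$ into $Y_1$. The compact set $Y_1$ meets only finitely many components of $Y$. By the Schwarz--Pick lemma, every orbit in $Y$ converges to an attracting cycle.

Suppose that it has no such factor. Apply Lemma~\ref{l:down} to a high power of $w$. The marked positions away from the ends repeat with period $|w|$. So we may assume that $w=\sigma(w')$ and $x=Tx'$ with $x'\in X(\cR f)$. This reduces the problem to $(\cR f,w',x')$, where $\len w'=\lambda^{-1}\len w$. Since $\len$ is bounded below on non-empty words, the first case occurs after finitely many reductions. This proves both assertions.
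\end{proof}

Fix an absorbing word $u$ of length $q$. The nested sets $A_{u^j}K^-\subset Y$ shrink to a point. Choose a disk $\Delta\subset Y$ centered at that point, and a power $u_*$ of $u$ with $A_{u_*}K^-\subset\frac12\Delta$. By \eqref{e:key}, we can decrease $\eta$ one last time so that
\begin{equation}\label{e:reset}
f_{u_*}(X(f))\subset\tfrac34\Delta\qquad\text{for all }f\in\cZ(\kappa,\eta).
\end{equation}

Now let $h$ satisfy \eqref{e:main}, so that $f=(h_{c(a)})_{a\in\cA}$ belongs to $\cZ(\kappa,\eta)$. Let $\hat X$ be the union of the sets $h_e(X(f))$, where $e$ runs over the proper prefixes of the code words, including the empty prefix. Then $\hat X$ is compact and $G$-invariant, and each of its points is mapped into $X(f)$ by some element of $G$.

Since $\Delta\subset X(f)$, \eqref{e:reset} shows that $f_{u_*}$ has a fixed point $y_*\in\Delta$ which attracts all of $X(f)$. So $y_*$ lies in the orbit closure of every point of $\hat X$. Hence
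\[
L:=\overline{\{g(y_*):g\in G\}}\subset\hat X
\]
is a minimal set.

\begin{lem}
Statements~\ref{s:ms} and \ref{s:mult} of Theorem~\ref{t:dyn} are true.
\end{lem}
\begin{proof}
The semigroup $G$ is uniformly bounded on $Y$, so $y_*\in L\cap F(G)$.

Suppose $T^ny\in L$ with $y\in Y$. Then $f_{\sigma^n(a)}(T^ny)=T^n(\cR^nf)_a(y)$ lies in $L\cap T^{n+1}Y$, by (c) applied to $\cR^nf$. Hence for every $n$ there is $y_n\in Y$ with $T^ny_n\in L$. In particular, $0\in L$.

If $0$ belonged to $F(G)$, then $G$ would be uniformly bounded near $0$. The second derivatives
\[
(\cR^nf)_a''(z)=\alpha^nf_{\sigma^n(a)}''(\alpha^nz)
\]
would tend to $0$ on $W$, and $A_a$ would be affine. This contradicts $A_a(\infty)\in D$. So $0\in L\cap J(G)$, which proves statement~\ref{s:ms}.

Let $w$ be a non-empty word. The sets $A_{w^j}K^-\subset Q$ shrink to the attracting fixed point of $A_w$. Take a small disk $B$ around it with $A_w\overline B\subset B$, and take $j$ with $A_{w^j}K^-\subset B$. We have $(\cR^nf)_w\to A_w$ uniformly on $\overline B$. So for large $n$, the map $(\cR^nf)_w$ has a fixed point $x_n$ which attracts $B$, and its multiplier tends to that of $A_w$. By \eqref{e:key} for $\cR^nf$, we have $(\cR^nf)_{w^j}(y_n)\in B$ for large $n$. Hence the fixed point $T^nx_n$ of $h_{c(\sigma^n(w))}$ belongs to $L$.
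\end{proof}

\begin{lem}
Statement~\ref{s:each} of Theorem~\ref{t:dyn} is true.
\end{lem}
\begin{proof}
Write $x\in L$ as $h_e(x')$, where $x'\in X(f)$ and $e$ is a proper prefix of a code word. Both $e1$ and $e2$ are prefixes of code words. By (a) and the chain rule, $x$ is not a critical point of $h_1$ or $h_2$.

Let $g=h_v$. The binary sequence $evvv\cdots$ is the code of an eventually periodic sequence in $\cA$. Lemma~\ref{l:per} shows that the orbit along this sequence converges to an attracting periodic orbit. So $(g^n(x))_n$ converges to an attracting cycle of $g$.
\end{proof}

\begin{lem}
Statements~\ref{s:zero} and \ref{s:rand} of Theorem~\ref{t:dyn} are true.
\end{lem}
\begin{proof}
Let $x\in X(f)$ and let $w$ be a word in $\cA$. Let $v$ be the longest prefix of $w$ with no absorbing factor of length $q$. If $v\neq w$, the orbit lies in $Y_1$ one letter after $v$. So (a) and (b) give $|f_w'(x)|\leq\mathrm{const}\,|f_v'(x)|$. If $|v|<6q$, this is bounded. Otherwise Lemma~\ref{l:down} gives a word $w'$ and a point $x'\in X(\cR f)$ with
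\[
|f_w'(x)|\leq C_3\,|(\cR f)_{w'}'(x')|,\qquad\len w'\leq\lambda^{-1}\len w,
\]
where $C_3$ does not depend on $f$. This reduction stops after $O(\log(2+|w|))$ steps. Hence $|f_w'(x)|$ is bounded by a polynomial in $|w|$. By (a) and the chain rule, the same is true of $|h_v'|$ on $\hat X$ for binary words $v$.

It follows that every ergodic measure on $\{1,2\}^\NN\times L$ has exponent at most $0$. The periodic orbits in statement~\ref{s:mult} correspond to words of length tending to infinity, and their multipliers have a non-zero limit. The function $\log|h'_{\omega_1}(x)|$ is continuous on $\{1,2\}^\NN\times L$. So any weak limit of the measures on these orbits has exponent $0$, and so do almost all of its ergodic components. By statement~\ref{s:each}, such a component is not periodic. This proves statement~\ref{s:zero}.

Finally, let $\omega$ be a random binary sequence. For each of the finitely many prefixes $e$, the sequence $e\omega$ codes a sequence of letters which, after the first, are independent and identically distributed, each letter having positive probability. Almost surely it contains disjoint copies of $u_*$ with positive frequency. By \eqref{e:reset}, the first copy brings all of $X(f)$ into $\frac34\Delta$. The map from the end of one copy to the end of the next sends $\Delta$ into $\frac34\Delta$, so it contracts the hyperbolic metric of $\Delta$ by a fixed factor. At intermediate times the additional derivative is bounded, by (b). This proves statement~\ref{s:rand}, and completes the proof of Theorem~\ref{t:dyn}.
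\end{proof}

\begin{thebibliography}{99}
\bibitem{ABY} A. Avila, J. Bochi and J.-C. Yoccoz, {\em Uniformly hyperbolic finite-valued $SL(2,\RR)$-cocycles}, Comment. Math. Helv. 85 (2010), 813--884.
\bibitem{BH} M. Bridson and A. Haefliger, {\em Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem{CL} D. Calegari and I. Loukidou, {\em Zippers}, preprint, 2024.
\bibitem{CT} J. W. Cannon and W. P. Thurston, {\em Group invariant Peano curves}, Geom. Topol. 11 (2007), 1315--1355.
\bibitem{CB} A. Casson and S. Bleiler, {\em Automorphisms of surfaces after Nielsen and Thurston}, Cambridge Univ. Press, 1988.
\bibitem{Du} F. Durand, {\em A characterization of substitutive sequences using return words}, Discrete Math. 179 (1998), 89--101.
\bibitem{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, {\em Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).
\bibitem{FS} J. E. Forn\ae ss and N. Sibony, {\em Random iterations of rational functions}, Ergodic Theory Dynam. Systems 11 (1991), 687--708.
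\bibitem{GGY} N. Goncharuk, I. Gorbovickis and M. Yampolsky, {\em Renormalization and rigidity of analytic non-linear interval exchange transformations}, arXiv:2609.14851.
\bibitem{HM} A. Hinkkanen and G. J. Martin, {\em The dynamics of semigroups of rational functions I}, Proc. London Math. Soc. 73 (1996), 358--384.
\bibitem{Ir} M. C. Irwin, {\em On the stable manifold theorem}, Bull. London Math. Soc. 2 (1970), 196--198.
\bibitem{JS} M. Jacques and I. Short, {\em Semigroups of isometries of the hyperbolic plane}, arXiv:1609.00576.
\bibitem{KY} K. Khanin and M. Yampolsky, {\em Hyperbolicity of renormalization of circle maps with a break-type singularity}, arXiv:1312.4184.
\bibitem{Mc} C. T. McMullen, {\em Renormalization and $3$-manifolds which fiber over the circle}, Ann. of Math. Studies 142, Princeton Univ. Press, 1996.
\bibitem{Mj} M. Mj, {\em Cannon--Thurston maps}, arXiv:1712.00760.
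\bibitem{Ot} J.-P. Otal, {\em Le th\'eor\`eme d'hyperbolisation pour les vari\'et\'es fibr\'ees de dimension $3$}, Ast\'erisque 235 (1996).
\bibitem{SS} G. P. Scott and G. A. Swarup, {\em Geometric finiteness of certain Kleinian groups}, Proc. Amer. Math. Soc. 109 (1990), 765--768.
\bibitem{S1} H. Sumi, {\em Random complex dynamics and semigroups of holomorphic maps}, Proc. London Math. Soc. 102 (2011), 50--112.
\bibitem{S2} H. Sumi, {\em Cooperation principle, stability and bifurcation in random complex dynamics}, Adv. Math. 245 (2013), 137--181.
\bibitem{S3} H. Sumi, {\em The space of $2$-generator postcritically bounded polynomial semigroups and random complex dynamics}, Adv. Math. 290 (2016), 809--859.
\bibitem{SW} H. Sumi and T. Watanabe, {\em Non-i.i.d. random holomorphic dynamical systems and the generic dichotomy}, arXiv:2101.08968.
\end{thebibliography}

\end{document}
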